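\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\supp}{\mathsf{sup}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Text}{\mathsf{T}^{\mathrm{ext}}}
\newcommand{\Tch}{\mathsf{T}^{\mathrm{ch}}}

\title{The Strength of Iterative Sets in Classical Type Theory without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

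\begin{document}
\maketitle

\begin{abstract}
In a type theory with an impredicative sort of propositions, such as those of
Rocq and Lean, Aczel's well-founded trees model Zermelo set theory. Given a
choice operator they also satisfy Replacement, and every universe contributes an
inaccessible cardinal. Without choice, Carneiro recently showed that excluded
middle suffices to prove the consistency of ZF. In this work we determine the
exact strength of the classical theory without choice. Like Gratzer,
Gylterud, M\"ortberg and Stenholm, we assign a canonical tree to each set, so
that sets decode into small types, but we do so without univalence. The
assignment can only stop at an ordinal which is inaccessible in an inner model,
and so every universe produces such an ordinal. It follows that type theory with
excluded middle as its only axiom proves the same sentences of higher-order
arithmetic as ZF with any finite number of inaccessibles. In particular, choice
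can be eliminated from all proofs of $\Pi^1_4$ sentences. We also show that
Replacement for the trees is nevertheless unprovable, even from unique choice
and equality reflection, and we determine the consistency strength of its failure.
\end{abstract}

\section{Introduction}

To know that a mathematical object exists is one thing, and to have an
expression for it is another. Set theory passes freely between the two: once a
formula is known to determine a set uniquely, Replacement allows it to be used
like any other operation. The type theories behind the proof assistants Rocq and
Lean keep them apart. Existence is asserted in a sort $\Prop$ of propositions,
data lives in a hierarchy of universes, and to get from the former to the latter
one normally postulates a choice operator.

This distinction governs how much set theory can be done in type theory.
\citet{Aczel78} represents a set by a well-founded tree whose branches are
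indexed by a small type. When equality and membership take values in $\Prop$,
the trees satisfy Zermelo's axioms. For Replacement one must turn a family of
descriptions into a family of trees, which \citet{Werner97} did using choice.
With choice the picture is complete: Lean is equiconsistent with the family of
theories ZFC + ``there are $n$ inaccessibles'' \citep{Carneiro19}. Without
choice it was long unclear whether one reaches ZF at all. \citet{Carneiro26} has
now proved the consistency of ZF from excluded middle alone. Two questions
remain. Is choice responsible for \emph{any} of the logical strength of classical
type theory? And is it needed for Replacement?

We answer the first question negatively and the second positively. Our construction
resembles that of \citet{GGMS24}. Rather than identify all trees which present
the same set, they single out a canonical one and read its index type as the
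\emph{decoding} of the set. The sets then form a universe \`a la Tarski, and
families of sets can be manipulated as families of types. Their trees are
canonical thanks to univalence, which we do not have. We compute a canonical
tree from the description of a set instead, using the recursion on accessibility
introduced by \citet{Carneiro26}. The point is to arrange this computation so
that its only obstruction is a large cardinal. Since no universe can decode its
own height, every universe must contain or end in such an obstruction.

\subsection{Meta-theory and assumptions}

We write $\T$ for the following fragment of the calculus of inductive
constructions, with typed judgmental equality and one axiom.
\begin{itemize}
\item Cumulative universes $\U_0:\U_1:\cdots$, closed under $\Pi$-, $\Sigma$- and
  $\W$-types and binary sums, and containing the empty type, the unit type, the
  booleans and $\mathbb N$.
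\item An impredicative sort $\Prop:\U_0$, whose elements are types in $\U_0$. The
  connectives and quantifiers, including $\lor$ and $\exists$, take values in $\Prop$.
\item For every type $A$ and ${\prec}:A\to A\to\Prop$, the accessibility
  predicate $\Acc:A\to\Prop$. Its constructor is
  $\acc:(\prod_y (y\prec x\to\Acc\,y))\to\Acc\,x$, and it has dependent
  elimination into every sort, with the usual computation rule.
\item Excluded middle: $\forall P:\Prop.\ P\lor\lnot P$.
\end{itemize}
The first three items are available in Rocq and Lean, in the latter with
explicit lifts in place of cumulativity. Note that excluded middle does not
allow terms to be defined by cases.

The theory $\Text$ adds identity types with equality reflection, function and
propositional extensionality, quotient types and unique choice. The theory
$\Tch$ further adds an operator choosing an element of each nonempty type.

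We write $R_\alpha$ for the stages of the cumulative hierarchy. In ZF, a limit
ordinal $\kappa>\omega$ is called \emph{inaccessible} if no function from an
$R_\gamma$ with $\gamma<\kappa$ is cofinal in $\kappa$. Under choice this is the
usual notion.

\subsection{Contributions}

Section~\ref{sec:trees} recalls the trees, and Section~\ref{sec:L} sets up an
inner model among them. The central construction is the decoding in
Section~\ref{sec:tarski}. In Section~\ref{sec:strength} we deduce that $\T$ proves
the consistency of ZFC with $n$ inaccessibles for every $n$, and that $\T$ and ZF
with inaccessibles have the same theorems about the structures $R_\delta$
(Theorem~\ref{thm:main}). Hence $\Tch$ is conservative over $\T$ for $\Pi^1_4$
sentences. Section~\ref{sec:indep} shows that $\Text$ does not prove Replacement
for the trees, under a consistency assumption which is also necessary
(Theorem~\ref{thm:indep}). Earlier work is discussed in Section~\ref{sec:related}.

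\section{Definition of $\V_\ell$ and its basic properties}\label{sec:trees}

The material in this section is standard \citep{Aczel78,Werner97,Barras10}.
Until Section~\ref{sec:strength} we work in $\T$.

\begin{definition}
Let $\V_\ell:=\W_{A:\U_\ell}A$. For $x\equiv\supp\,A\,f$ write $\overline x:=A$
and $\widetilde x:=f$. Equality and membership are the propositions
\begin{align*}
x\doteq y&:=(\forall i\,\exists j.\ \widetilde x\,i\doteq\widetilde y\,j)\land
           (\forall j\,\exists i.\ \widetilde x\,i\doteq\widetilde y\,j),\\
x\in y&:=\exists j.\ x\doteq\widetilde y\,j.
\end{align*}
\end{definition}

The evident maps $\V_\ell\to\V_{\ell+1}$ preserve and reflect both relations, and
we leave them implicit. Fix a level $N\geq1$. By a \emph{set} we mean an element
of $\V_N$ considered up to $\doteq$, and predicates on sets are understood to
respect $\doteq$. A tree $x:\V_\ell$ \emph{presents} the set $X$ if $x\doteq X$.

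Several operations on sets are given by terms at each level $\ell\leq N$. For
$I:\U_\ell$, $f:I\to\V_\ell$, $x:\V_\ell$ and a predicate $P$ on sets, put
\begin{align*}
\textstyle\bigcup_{i:I}f\,i&:=\supp\,\bigl(\textstyle\sum_{i:I}\overline{f\,i}\bigr)\,
   (\lambda(i,j).\,\widetilde{f\,i}\,j),\\
\{y\in x\mid P\,y\}&:=\supp\,\bigl(\textstyle\sum_{i:\overline x}P(\widetilde x\,i)\bigr)\,
   (\widetilde x\circ\mathsf{pr}_1),\\
\Pow\,x&:=\supp\,(\overline x\to\Prop)\,
   \bigl(\lambda Q.\,\supp\,(\textstyle\sum_{i:\overline x}Q\,i)\,(\widetilde x\circ\mathsf{pr}_1)\bigr).
\end{align*}
Pairs, the successor $x^+:=x\cup\{x\}$, cartesian products and $\omega$ are
defined similarly. By recursion on trees we get
\[
\rk\,x:=\textstyle\bigcup_{i:\overline x}(\rk\,(\widetilde x\,i))^+,\qquad
R_x:=\textstyle\bigcup_{i:\overline x}\Pow\,R_{\widetilde x\,i}.
\]
Each of these terms presents the set suggested by its notation. Two features will
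matter later: the index type $I$ may be a proposition, and the predicate $P$ may
quantify over trees of any level.

\begin{proposition}\label{prop:basic}
The sets satisfy Zermelo's axioms, with separation and $\in$-induction for all
predicates. Every $R_\alpha$ exists, and every set lies in one. For $\ell<N$, the
sets presented by trees in $\V_\ell$ form a stage $R_{\theta_\ell}$. Moreover
$\omega<\theta_0<\dots<\theta_{N-1}$, and $\alpha<\theta_\ell$ implies
$\alpha+\omega<\theta_\ell$.
\end{proposition}
\begin{proof}
The axioms are witnessed by the terms above and by induction on trees. The tree
$\supp\,\V_\ell\,\mathsf{id}:\V_{\ell+1}$ presents the set of all sets presented at
level $\ell$. This set is transitive, contains $\omega$, and is closed under $\rk$,
under $R$, and under taking the union of the iterated successors of an ordinal. So
its ordinals form an ordinal $\theta_\ell$ with the stated closure property, and the
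set is $R_{\theta_\ell}$. Finally, $\theta_\ell$ is presented at level $\ell+1$.
\end{proof}

We may therefore do classical set theory in $\V_N$, provided that we avoid
Replacement. Satisfaction in set-sized structures is available, and so is
transfinite recursion with values in a given set. Phrases such as ``the least
$\alpha$'' are abbreviations inside propositions and do not provide terms.

\section{An inner model of $\V_N$}\label{sec:L}

Fix a nonzero limit ordinal $\delta<\theta_0$. We use G\"odel's constructible
hierarchy over $R_\delta$. To save an absoluteness argument, each stage is given
a predicate for the earlier stages.

\begin{definition}
Let $L_\alpha:=\bigcup_{\beta<\alpha}D_\beta$, where $D_\beta:=\Pow\,L_\beta$ for
$\beta<\delta$. For $\beta\geq\delta$, let $D_\beta$ consist of the subsets of
$L_\beta$ which are definable with parameters in $(L_\beta,\in,H)$, where
$H(\xi,x)$ means that $\xi$ is an ordinal and $x\in L_\xi$. Write $L$ for the class
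of sets belonging to some $L_\alpha$.
\end{definition}

By induction, the $L_\alpha$ are transitive and increasing,
$\alpha\subseteq L_\alpha\subseteq R_\alpha$, $L_\alpha\in L_{\alpha+1}$ and
$L_\delta=R_\delta$. The bound $L_\alpha\subseteq R_\alpha$ shows that the
recursion needs no Replacement. For limit $\alpha$, the set $L_\alpha$ is closed
under pairs and unions.

The class $L$ need not have a well-order, but it has one up to a small parameter.

\begin{lemma}\label{lem:names}
There is a partial function $\Phi(\vec\xi,s)$, given by a predicate, whose arguments
are a finite list $\vec\xi$ of ordinals and an element $s\in R_\delta$, and whose
range is $L$.
\end{lemma}
\begin{proof}
A \emph{name} is a finite tree. A leaf labelled by $x\in R_\delta$ denotes $x$. A node
labelled by an ordinal $\beta\geq\delta$ and a formula $\varphi$, whose subtrees denote
$y_1,\dots,y_k\in L_\beta$, denotes
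\[
\{x\in L_\beta\mid (L_\beta,\in,H)\models\varphi(x,y_1,\dots,y_k)\}.
\]
By induction on $\alpha$, every element of $L_\alpha$ has a name. A name is determined by
the list $\vec\xi$ of its ordinal labels and by the tree $s$ left after erasing them. As
$\delta$ is a limit, $s$ can be coded in $R_\delta$. Let $\Phi(\vec\xi,s)$ be the
denotation of this name, if it has one.
\end{proof}

We order lists of ordinals first by length and then lexicographically. Every nonempty
class of lists then has a least element.

\begin{definition}
A limit ordinal $\kappa>\delta$ is \emph{$L$-inaccessible} if there is no function
$f\in L$ whose domain is contained in some $R_\gamma$ with $\gamma<\kappa$ and whose
range is a cofinal subset of $\kappa$.
\end{definition}

\begin{proposition}\label{prop:model}
If $\kappa$ is $L$-inaccessible, then $L_\kappa$ is a transitive model of ZF containing
$R_\delta$. Every $L$-inaccessible $\kappa'<\kappa$ is inaccessible in this model.
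\end{proposition}
\begin{proof}
Here ``definable'' means definable with parameters in $(L_\kappa,\in,H)$. The graph of a
definable function belongs to $L_{\kappa+1}$. Hence:
\begin{itemize}
\item[$(*)$] a definable function into $\kappa$, whose domain is contained in some
$R_\gamma$ with $\gamma<\kappa$, is bounded below $\kappa$.
\end{itemize}
Extensionality, Foundation, Pairing, Union and Infinity are immediate. For Collection on
$a\in L_\kappa$, send $x\in a$ to the least $\beta$ such that $L_\beta$ contains a witness
for $x$. This function is definable using $H$. By $(*)$, a single $L_\beta\in L_\kappa$
contains witnesses for all $x$.

For Power Set, send each $y\in L_\kappa$ with $y\subseteq a$ to the least $\beta$ with
$y\in L_\beta$. The domain is contained in $R_{\rk\,a+1}$. By $(*)$ all such $y$ lie in one
$L_\beta$, and so they form an element of $L_{\beta+1}$.

For Separation, fix a formula $\varphi$. For $\beta<\kappa$, let $r(\beta)$ be the least
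$\beta'>\beta$ with the following property: whenever an existential subformula of $\varphi$
with parameters in $L_\beta$ has a witness in $L_\kappa$, it has one in $L_{\beta'}$. Applying
$(*)$ to tuples from $L_\beta$ gives $r(\beta)<\kappa$. The function $r$ is definable. So is
$n\mapsto r^n(\beta)$, since finite sequences of ordinals below $\kappa$ belong to $L_\kappa$.
By $(*)$ again, $\beta^*:=\sup_n r^n(\beta)<\kappa$. By the Tarski--Vaught argument, $\varphi$
is absolute between $L_{\beta^*}$ and $L_\kappa$. If $\beta\geq\delta$ is chosen so that $a$
and the parameters lie in $L_\beta$, then the subset of $a$ defined by $\varphi$ lies in
$D_{\beta^*}$.

Finally, the $\gamma$th stage of the cumulative hierarchy of $L_\kappa$ is
$R_\gamma\cap L_\kappa$. For $\gamma<\kappa'$, no function in $L$ maps this set cofinally into
$\kappa'$.
\end{proof}

\section{$\V_\ell$ as a universe \`a la Tarski}\label{sec:tarski}

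Fix $\ell<N$. A tree $x:\V_\ell$ comes with a small type $\overline x$ enumerating its
elements. A set which is merely known to have such a presentation does not. We now
supply the missing type.

\begin{definition}
Let $\Desc:=\V_N\to\Prop$. We say that $p:\Desc$ \emph{describes} the set $X$ if
$\forall y.\ (p\,y\leftrightarrow y\doteq X)$. A \emph{decoding} at level $\ell$ is a function
$c:\Desc\to\V_\ell$ such that $c\,p\doteq X$ whenever $p$ describes a set
$X\in R_{\theta_\ell}$.
\end{definition}

A decoding gives the Tarski family $\mathsf{El}\,p:=\overline{c\,p}:\U_\ell$. Say that
\emph{Replacement holds at level $\ell$} if every function from a set in $R_{\theta_\ell}$ to
$R_{\theta_\ell}$, given by an arbitrary predicate, has its range in $R_{\theta_\ell}$.

\begin{proposition}\label{prop:repl}
If there is a decoding at level $\ell$, then Replacement holds at level $\ell$.
\end{proposition}
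\begin{proof}
Let $a:\V_\ell$ present the domain and let $F$ be the graph of the function. The range is
presented by $\supp\,\overline a\,(\lambda i.\,c\,(F\,(\widetilde a\,i)))$.
\end{proof}

We decode ordinals first. Fix a tree $b:\V_\ell$ presenting an ordinal $\beta\geq\delta$. The
next lemma expresses an ordinal in terms of smaller ones without making any choice.

\begin{lemma}\label{lem:ladder}
There are predicates assigning, to each ordinal $\alpha>\beta$ which is not $L$-inaccessible,
an ordinal $\gamma_\alpha<\alpha$ and a partial function
$g_\alpha:R_\beta\times R_{\gamma_\alpha}\rightharpoonup\alpha$ such that
\[
\alpha=\textstyle\bigcup\{g_\alpha(z)^+\mid z\in\operatorname{dom}g_\alpha\}.
\]
\end{lemma}
\begin{proof}
If $\alpha$ is a successor, let $\gamma_\alpha:=\delta$ and let $g_\alpha$ be constant at the
predecessor of $\alpha$.

Suppose that $\alpha$ is a limit. Let $\gamma_\alpha$ be least such that some function in $L$
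maps a subset of $R_{\gamma_\alpha}$ cofinally into $\alpha$, and call all such functions
\emph{suitable}. By Lemma~\ref{lem:names} there is a least list $\vec\xi$ such that
$\Phi(\vec\xi,s)$ is suitable for some $s\in R_\delta$. Put
\[
g_\alpha(s,x):=\Phi(\vec\xi,s)(x)
\]
whenever $\Phi(\vec\xi,s)$ is suitable and $x$ is in its domain. The values lie in $\alpha$ and
are cofinal in it.
\end{proof}

For all other $\alpha$ we regard $\gamma_\alpha$ and $g_\alpha$ as undefined.

\begin{theorem}\label{thm:code}
There is a function $\code:\Desc\to\V_\ell$ with the following property. If $p$ describes an
ordinal $\alpha$, and no ordinal in the interval $(\beta,\alpha]$ is $L$-inaccessible, then
$\code\,p\doteq\alpha$.
\end{theorem}
\begin{proof}
Let $q\prec p$ mean that $q$ and $p$ describe ordinals $\alpha'$ and $\alpha$ with
$\alpha'\in\alpha$. By $\in$-induction, every description of an ordinal is accessible. Only
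descriptions of ordinals occur as predecessors, so every $p:\Desc$ is accessible.

For $p:\Desc$ and a set $z$, define $\gamma[p],g[p,z]:\Desc$ by
\begin{align*}
\gamma[p]\,y&:=\exists\alpha.\ p\text{ describes }\alpha,\ \gamma_\alpha\text{ is defined, and }
   y\doteq\gamma_\alpha,\\
g[p,z]\,y&:=\exists\alpha.\ p\text{ describes }\alpha,\ g_\alpha(z)\text{ is defined, and }
   y\doteq g_\alpha(z).
\end{align*}
Suppose that $p$ describes $\alpha$. Then $\gamma[p]\prec p$ holds exactly when $\gamma_\alpha$
is defined, and in that case $\gamma[p]$ describes $\gamma_\alpha$. The same goes for $g[p,z]$
and $g_\alpha(z)$. Write $y\mathrel\varepsilon p$ for the proposition that $p$ describes a set
containing $y$.

We define $t:\prod_{p:\Desc}(\Acc\,p\to\V_\ell)$ by recursion on the accessibility proof:
\[
t\,p\,(\acc\,r):=\{y\in b\mid y\mathrel\varepsilon p\}\ \cup
 \bigcup_{h:\gamma[p]\prec p}\ \bigcup_{i:\overline{w_h}}\ \bigcup_{k:q_{h,i}\prec p}
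 \bigl(t\,q_{h,i}\,(r\,q_{h,i}\,k)\bigr)^+,
\]
where
\[
u_h:=t\,\gamma[p]\,(r\,\gamma[p]\,h),\qquad w_h:=R_b\times R_{u_h},\qquad
q_{h,i}:=g[p,\widetilde{w_h}\,i].
\]
Both recursive calls use proofs supplied by $r$. The outer and inner unions are indexed by
propositions, and the middle one by the index type of the tree $w_h:\V_\ell$. All three index
types lie in $\U_\ell$, so the right-hand side is a tree in $\V_\ell$.

We show by dependent induction on $a:\Acc\,p$ that $t\,p\,a\doteq\alpha$ whenever $p$ and
$\alpha$ are as in the statement. The hypothesis on $\alpha$ is inherited by smaller ordinals.
The first summand presents $\alpha\cap\beta$. If $\alpha\leq\beta$, there is no $h$, and we are
done. Otherwise Lemma~\ref{lem:ladder} applies to $\alpha$, so there is at least one $h$. For
every $h$, the induction hypothesis gives $u_h\doteq\gamma_\alpha$. Hence the sets
$z=\widetilde{w_h}\,i$ range over $R_\beta\times R_{\gamma_\alpha}$. There is a $k$ exactly when
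$g_\alpha(z)$ is defined, and for every such $k$ the second recursive call presents
$g_\alpha(z)$. By Lemma~\ref{lem:ladder}, the second summand presents $\alpha$, and therefore so
does the whole term.

Finally, let $\code\,p$ be $t$ applied to $p$ and to the proof that $p$ is accessible.
\end{proof}

The induction treats all proofs $a$, $h$ and $k$ alike, so neither proof irrelevance nor function
extensionality is needed. Note also that the theorem does not assume $\alpha<\theta_\ell$.

\begin{corollary}\label{cor:inacc}
If $\delta\leq\beta<\theta_\ell$, then there is an $L$-inaccessible $\kappa$ with
$\beta<\kappa\leq\theta_\ell$.
\end{corollary}
\begin{proof}
We are proving a proposition, so we may take a tree $b:\V_\ell$ presenting $\beta$. If there is no
such $\kappa$, then $\code\,(\lambda y.\,y\doteq\theta_\ell)$ is a tree in $\V_\ell$ presenting
$\theta_\ell$. This gives $\theta_\ell\in R_{\theta_\ell}$, which is absurd.
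\end{proof}

\begin{corollary}\label{cor:dich}
Either there is a decoding at level $\ell$, or the $L$-inaccessibles below $\theta_\ell$ are
unbounded in $\theta_\ell$.
\end{corollary}
\begin{proof}
Suppose that they are bounded by $\beta$, where $\delta\leq\beta<\theta_\ell$, and take a tree $b$
presenting $\beta$. Theorem~\ref{thm:code} then applies to all $\alpha<\theta_\ell$. Let
$\rk[p]\,y$ say that $p$ describes a set of rank $y$. Since $X\subseteq R_{\rk\,X}$ for every set
$X$, the function
\[
c\,p:=\{y\in R_{\code\,\rk[p]}\mid y\mathrel\varepsilon p\}
\]
is a decoding.
\end{proof}

\section{$\V_\ell$ as a model of set theory}\label{sec:strength}

Each universe has now produced an inaccessible of the inner model. We put them together and
compare the result with the interpretation of types as sets.

\begin{theorem}\label{thm:lower}
For every $n$, the theory $\T$ proves the following, using no universe beyond $\U_{n+2}$. For every
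ordinal $\eta<\theta_0$ there is a transitive model of ZF which contains $R_\eta$ and has $n$
inaccessibles above $\eta$. In particular, $\T$ proves the consistency of ZFC + ``there are $n$
inaccessibles''.
\end{theorem}
\begin{proof}
Take $N:=n+1$ and $\delta:=\eta+\omega$. Corollary~\ref{cor:inacc} gives $L$-inaccessibles
\[
\delta<\kappa_0\leq\theta_0<\kappa_1\leq\theta_1<\dots<\kappa_n\leq\theta_n.
\]
By Proposition~\ref{prop:model}, $L_{\kappa_n}$ is the required model. Its own constructible
universe satisfies ZFC, and $\kappa_0,\dots,\kappa_{n-1}$ remain inaccessible there.
\end{proof}

\subsection{Types as sets}

We recall the proof-irrelevant set model, in a form that will also serve in
Section~\ref{sec:indep}. Work in ZF, possibly with atoms. The sort $\Prop$ is interpreted by
$\Pow\{\emptyset\}$, and $\Sigma$-types by sets of pairs. A function $f$ is represented by its
\emph{trace} $\{(a,y)\mid y\in f(a)\}$, which makes $\Prop$ impredicative. An element of a
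$\W$-type is a pair consisting of a label and the graph of the function listing its subtrees.
Quotients are sets of equivalence classes. The eliminator of $\Acc$ is well-founded recursion.

\begin{definition}
A \emph{type universe} is a set $U$ of sets, none of which has an atom as an element, such that:
\begin{itemize}
\item $U$ contains $\emptyset$, $\{\emptyset\}$, $\Pow\{\emptyset\}$ and $\omega$;
\item if $A\in U$ and $B:A\to U$, then $U$ contains the $\Sigma$-, $\Pi$- and $\W$-types of $B$ and
all quotients of $A$.
\end{itemize}
\end{definition}

\begin{theorem}[\citealp{Werner97,Aczel99,LeeWerner11,Carneiro19}]\label{thm:sets}
Let $U_0\subseteq\dots\subseteq U_m$ be type universes with $U_i\in U_{i+1}$. With $\U_i$
interpreted as $U_i$, every derivation in $\Text$ whose types all lie in $\U_m$ is sound. If the
axiom of choice holds, the same is true for $\Tch$.
\end{theorem}

The cited works take $U_i=R_{\kappa_i}$ with $\kappa_i$ inaccessible. The interpretation of the
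universes enters only through their formation and cumulativity rules, which are the conditions
listed above. The axiom of choice is needed only for the choice operator.

In this model a tree $(A,h)$ \emph{denotes} the pure set $|(A,h)|:=\{|h(a)|\mid a\in A\}$. By
induction, $\doteq$ and $\in$ are interpreted as equality and membership of denotations.

\subsection{Conservativity}

\begin{theorem}\label{thm:main}
For a sentence $\varphi$ of set theory, the following are equivalent.
\begin{enumerate}
\item $\T$ proves that $R_\eta\models\varphi$ for every ordinal $\eta:\V_0$.
\item $\Text$ proves the same statement.
\item For some $n$, ZF proves that $R_\eta\models\varphi$ for every ordinal $\eta$ which has at
least $n$ inaccessibles above it.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2), with a derivation whose types lie in $\U_m$. In ZF, let
$\kappa_0<\dots<\kappa_m$ be inaccessibles above $\eta$, and apply Theorem~\ref{thm:sets} with
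$U_i:=R_{\kappa_i}$. Every tree of level $0$ denotes an element of $R_{\kappa_0}$, by induction and
inaccessibility. Conversely, $x\in R_{\kappa_0}$ is denoted by the tree $t_x:=(x,\,y\mapsto t_y)$.
So the interpretation of the statement implies $R_\eta\models\varphi$. This proves (3).

Assume (3). In $\T$, given $\eta$, take the model of Theorem~\ref{thm:lower}. It satisfies the
theorem of ZF provided by (3), and its $\eta$th stage is the true $R_\eta$. Satisfaction in
$R_\eta$ is absolute, so (1) follows.
\end{proof}

In what follows, sentences of higher-order arithmetic are read in type theory with numbers ranging
over $\mathbb N$ and sets ranging over extensional $\Prop$-valued predicates. By separation, this
agrees with their interpretation in the iterated power sets of $\omega$ in $\V_0$.

\begin{corollary}\label{cor:hah}
A sentence $\psi$ of higher-order arithmetic is provable in $\T$ if and only if it is provable in
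ZF + ``there are $n$ inaccessibles'' for some $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the sentence ``if there are two nonzero limit ordinals, then
$\psi$''. It holds vacuously in $R_\eta$ for $\eta\leq\omega+\omega$, and is equivalent to $\psi$
in $R_\eta$ for all larger $\eta$.
\end{proof}

\begin{corollary}\label{cor:choice}
Every $\Pi^1_4$ sentence provable in $\Tch$ is provable in $\T$. In particular, the two theories
have the same first-order arithmetic and are equiconsistent.
\end{corollary}
\begin{proof}
Let the sentence be $\forall r\,\psi(r)$ with $\psi$ in $\Sigma^1_3$. By Theorem~\ref{thm:sets} it
is provable in ZFC with $n$ inaccessibles, for some $n$. Now work in ZF with $n$ inaccessibles. For
each real $r$, the inner model $L[r]$ satisfies ZFC and retains the inaccessibles, so it satisfies
$\psi(r)$. By the absoluteness theorem of \citet{Shoenfield61}, $\Sigma^1_3$ formulas true in
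$L[r]$ are true. Conclude by Corollary~\ref{cor:hah}.
\end{proof}

\citet{Carneiro19} gives the set model for the full type theory of Lean with its standard axioms.
The same proof therefore shows that every $\Pi^1_4$ theorem of that system has a proof whose only
axiom is excluded middle.

\section{$\V_0$ without Replacement}\label{sec:indep}

It is natural to ask whether the second alternative in Corollary~\ref{cor:dich} can be avoided. We
show that it cannot. The idea is to require the index type of a very large set to carry a tag, and
to make it impossible to select infinitely many tags at once.

Work in ZFC. Let $\kappa_0<\kappa_1<\cdots$ be the first $\omega$ inaccessibles, let $\kappa_\omega$
be their supremum, and suppose that $\lambda_1<\dots<\lambda_m$ are inaccessibles above
$\kappa_\omega$. Form the cumulative hierarchy $R^{\mathrm{at}}_\alpha$ over countably many disjoint
pairs of atoms. Let $\tau_n$ be the automorphism exchanging the atoms of the $n$th pair. These
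automorphisms are commuting involutions. Call an object \emph{symmetric} if it is fixed by all but
finitely many $\tau_n$. The hereditarily symmetric objects form a model $\mathcal N$ of ZF with atoms,
namely Fraenkel's second model \citep[Chapter~4]{Jech73}.

For a set $A$ write $A_n:=A\cap\tau_nA$. Thus $x\in A_n$ means that both $x$ and $\tau_nx$ lie in $A$.

\begin{definition}
Let $U_0$ consist of the sets $A\in\mathcal N$, without atoms as elements, such that for every $n$
the set $A_n$ belongs to $R^{\mathrm{at}}_{\kappa_n}$ and is fixed pointwise by $\tau_n$.
\end{definition}

If $A\in U_0$, then $A=A_n$ for all large $n$, so $U_0\subseteq R^{\mathrm{at}}_{\kappa_\omega}$. As
the $\tau_n$ commute, each of them fixes $U_0$. Hence $U_0\in\mathcal N$.

\begin{lemma}\label{lem:universe}
In $\mathcal N$, the set $U_0$ is a type universe.
\end{lemma}
\begin{proof}
It contains every pure set in $R_{\kappa_0}$. Let $A\in U_0$ and let $B:A\to U_0$ be in $\mathcal N$.
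Fix $n$ and write $\tau:=\tau_n$. For each type $C$ formed from $A$ and $B$, we show that $C_n$ is
contained in the corresponding type formed, in the ambient universe, from $A_n$ and the family
$(B(a)_n)_{a\in A_n}$. This suffices: the latter type is fixed pointwise by $\tau$, and it belongs to
$R^{\mathrm{at}}_{\kappa_n}$ because $\kappa_n$ is inaccessible.

\emph{$\Sigma$-types.} If $(a,b)$ and $(\tau a,\tau b)$ lie in $C$, then $a\in A_n$, so $\tau a=a$.
Then $b$ and $\tau b$ lie in $B(a)$, so $b\in B(a)_n$.

\emph{$\Pi$-types.} Suppose that the traces $f$ and $\tau f$ lie in $C$, and write
$f_a:=\{y\mid(a,y)\in f\}$. If $(a,y)\in f$, then $(\tau a,\tau y)\in\tau f$, so $a\in A_n$. For
$a\in A_n$ we have $\tau(f_a)=(\tau f)_a\in B(a)$, so $f_a\in B(a)_n$. Thus $f$ is the trace of an
element of $\prod_{a\in A_n}B(a)_n$.

\emph{$\W$-types.} Suppose that $(a,h)$ and $(\tau a,\tau h)$ lie in $C$. Then $a\in A_n$, so
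$\tau a=a$. The domain of $\tau h$ is both $\tau(B(a))$ and $B(a)$, so $B(a)=B(a)_n$. For $b\in B(a)$
we get $\tau(h(b))=(\tau h)(b)\in C$, so $h(b)\in C_n$. The claim follows by induction on the tree.

\emph{Quotients.} If $c$ and $\tau c$ are both equivalence classes, then $c\subseteq A_n$. Here $C_n$
is contained in $\Pow(A_n)$, which is again fixed pointwise and belongs to
$R^{\mathrm{at}}_{\kappa_n}$.
\end{proof}

\begin{lemma}\label{lem:height}
The sets denoted by the trees in $\W_{A\in U_0}A$, formed in $\mathcal N$, are exactly the pure sets
in $R_{\kappa_\omega}$.
\end{lemma}
\begin{proof}
Every tree $(A,h)$ in $\mathcal N$ is fixed by some $\tau_n$. Then $A=A_n$, so
$A\in R^{\mathrm{at}}_{\kappa_n}$ and $\tau_n$ fixes each $a\in A$. Hence $\tau_n$ also fixes each
subtree $h(a)$. By induction, every tree fixed by $\tau_n$ denotes an element of $R_{\kappa_n}$.

Conversely, fix $k$ and let $u$ be a tuple containing one atom from each of the first $k$ pairs. For a
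pure set $x\in R_{\kappa_k}$, consider $A:=\{u\}\times x$. If $n<k$, then $\tau_n$ moves $u$, so $A_n$
is empty. If $n\geq k$, then $\tau_n$ fixes $A$ pointwise and $A\in R^{\mathrm{at}}_{\kappa_n}$. So
$A\in U_0$. The recursively defined tree
\[
t_x:=\bigl(\{u\}\times x,\ (u,y)\mapsto t_y\bigr)
\]
is hereditarily fixed by all $\tau_n$ with $n\geq k$. It therefore lies in $\mathcal N$, and it
denotes $x$.
\end{proof}

Let $\mathsf I_k$ be the theory ZFC + ``the inaccessibles have order type at least $\omega+k$''.

\begin{theorem}\label{thm:indep}
The following are equivalent.
\begin{enumerate}
\item $\mathsf I_k$ is consistent for every finite $k$.
\item Some first-order instance of Replacement for $(\V_0,\doteq,\in)$ is unprovable in $\Text$.
\item $\T$ does not prove that Replacement holds at level $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Consider the instance of Replacement for the relation sending $n\in\omega$ to the $n$th
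inaccessible. Suppose that it has a derivation whose types lie in $\U_m$, and work in $\mathsf I_m$.
For $1\leq i\leq m$, let $U_i$ consist of the sets in $\mathcal N\cap R^{\mathrm{at}}_{\lambda_i}$
without atoms as elements. Together with $U_0$, these form a chain of type universes in $\mathcal N$,
by Lemma~\ref{lem:universe}. By Theorem~\ref{thm:sets} and Lemma~\ref{lem:height}, the instance holds
in $R_{\kappa_\omega}$. But there the relation defines the function $n\mapsto\kappa_n$, whose range is
not an element of $R_{\kappa_\omega}$. So $\mathsf I_m$ is inconsistent, a contradiction. This proves
(2), and (2) clearly implies (3).

Assume (3), so that $\T$ is consistent with the failure of Replacement at level $0$. Argue in this
extension of $\T$, with $N:=k+2$ and $\delta:=\omega$. By Proposition~\ref{prop:repl} and
Corollary~\ref{cor:dich}, there are infinitely many $L$-inaccessibles below $\theta_0$.
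Corollary~\ref{cor:inacc} provides $k+1$ more above $\theta_0$. If $\kappa$ is the last of these, then
the constructible universe of $L_\kappa$ is a model of $\mathsf I_k$, by Proposition~\ref{prop:model}.
An actual derivation of a contradiction in $\mathsf I_k$ would thus give one in this extension of $\T$.
This proves (1).
\end{proof}

\section{Relationship to other interpretations of set theory in type theory}\label{sec:related}

All the interpretations discussed here descend from that of \citet{Aczel78}. They differ in how a tree
is obtained from a description.

\subsection{The univalent universe of iterative sets}

\citet{Gylterud18} restricts attention to trees whose branching functions are hereditarily embeddings.
Under univalence, equality of such trees is extensional equality. \citet{GGMS24} make them into a Tarski
universe by decoding a tree to its index type, and Section~\ref{sec:tarski} has a similar decoding. In their
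setting a description determines a unique tree, so a decoding in our sense comes for free. Without
univalence, injectivity no longer determines the index type. Theorem~\ref{thm:indep} and
Proposition~\ref{prop:repl} show that nothing in $\Text$ can take its place: assuming the consistency of
the $\mathsf I_k$, the existence of a decoding is unprovable there.

\subsection{Interpretations using choice}

\citet{Werner97} and \citet{Barras10} obtain Replacement from choice principles on trees.
\citet{KirstSmolka18} use a description operator for trees to construct models of second-order ZF with any
finite number of Grothendieck universes. Theorem~\ref{thm:indep} shows that some such assumption is needed
for the trees themselves to model ZF. Theorem~\ref{thm:lower} shows that none is needed in order to have
transitive models with inaccessibles.

\subsection{Carneiro's model of ZF}

The closest earlier result is the proof of the consistency of ZF by \citet{Carneiro26}. The mechanism of
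Theorem~\ref{thm:code} is his: recursion on accessibility over a large type, with calls guarded by
propositions and with later calls indexed by the value of an earlier one. He avoids choosing a cofinal map
by using all first-order definable ones at once. His recursion therefore stops at a stage $R_\rho$ which
models ZF, and he concludes that either there is such a stage or Replacement holds. Such a stage need not
be inaccessible in any inner model. Lemma~\ref{lem:ladder} instead draws the cofinal maps from a
constructible hierarchy, where they can be chosen canonically up to a small parameter. This lets the
recursion continue to an inaccessible of the inner model. Building that model over $R_\delta$ is what turns
a consistency result into the conservativity of Theorem~\ref{thm:main}.

\section{Conclusion and future work}

We have identified the higher-order arithmetic of classical type theory without choice: it is that of ZF
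with any finite number of inaccessibles. The choice operator adds no consistency strength and no $\Pi^1_4$
theorems. It does add Replacement for Aczel's trees, which does not follow even from unique choice in
extensional type theory. The proofs have not been formalized.

We have not determined the strength of the theory without excluded middle. Under a double-negation reading
of the sets, the relation $\prec$ of Theorem~\ref{thm:code} is no longer evidently accessible, and we do
not know how to repair this. We also leave open whether $\T$ proves that some $\V_\ell$ contains an ordinal
which is inaccessible outright, and not just in an inner model.

\begin{thebibliography}{99}

\bibitem[Aczel(1978)]{Aczel78}
P.~Aczel. The type theoretic interpretation of constructive set theory.
In \emph{Logic Colloquium '77}, North-Holland, 1978.

\bibitem[Aczel(1999)]{Aczel99}
P.~Aczel. On relating type theories and set theories.
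In \emph{Types for Proofs and Programs (TYPES '98)}, LNCS 1657, Springer, 1999.

\bibitem[Barras(2010)]{Barras10}
B.~Barras. Sets in Coq, Coq in sets. \emph{Journal of Formalized Reasoning} 3(1), 2010.

\bibitem[Carneiro(2019)]{Carneiro19}
M.~Carneiro. \emph{The Type Theory of Lean}. Master's thesis, Carnegie Mellon University, 2019.

\bibitem[Carneiro(2026)]{Carneiro26}
M.~Carneiro. CIC + EM $\vdash$ Con(ZF): the consistency of ZF in type theory with excluded middle and no
choice. arXiv:2609.23143, 2026.

\bibitem[Gratzer et~al.(2024)]{GGMS24}
D.~Gratzer, H.~Gylterud, A.~M\"ortberg and E.~Stenholm. The category of iterative sets in homotopy type
theory and univalent foundations. arXiv preprint, February 2024.

\bibitem[Gylterud(2018)]{Gylterud18}
H.~R. Gylterud. From multisets to sets in homotopy type theory. \emph{Journal of Symbolic Logic} 83(3), 2018.

\bibitem[Jech(1973)]{Jech73}
T.~Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

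\bibitem[Kirst and Smolka(2018)]{KirstSmolka18}
D.~Kirst and G.~Smolka. Large model constructions for second-order ZF in dependent type theory.
In \emph{Certified Programs and Proofs (CPP 2018)}, ACM, 2018.

\bibitem[Lee and Werner(2011)]{LeeWerner11}
G.~Lee and B.~Werner. Proof-irrelevant model of CC with predicative induction and judgmental equality.
\emph{Logical Methods in Computer Science} 7(4), 2011.

\bibitem[Shoenfield(1961)]{Shoenfield61}
J.~R. Shoenfield. The problem of predicativity. In \emph{Essays on the Foundations of Mathematics},
Magnes Press, 1961.

\bibitem[Werner(1997)]{Werner97}
B.~Werner. Sets in types, types in sets. In \emph{Theoretical Aspects of Computer Software (TACS '97)},
LNCS 1281, Springer, 1997.

\end{thebibliography}

\end{document}
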